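\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crl}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hilh}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\df}{\mathsf{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Exact strong converse asymptotics]{Exact asymptotics of quantum hypothesis testing in the strong converse regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we compute, up to a factor $1+o(1)$, the optimal probability of success in testing $\rho^{\otimes n}$ against $\sigma^{\otimes n}$ when the error of the second kind has to decay faster than the Stein rate. The states are finite dimensional and noncommuting, and otherwise arbitrary. This gives the quantum counterpart of the Bahadur--Rao theorem for the strong converse exponent of Mosonyi and Ogawa. The limiting constant comes from a Schatten norm of a Gaussian operator, and we evaluate it in closed form. In the lattice case it is replaced by an explicit periodic function. We also find the exact loss of pinched tests for qubits, and we expand the layer cake R\'enyi divergence of order $\alpha>1$ of tensor powers up to $o(1)$. These results follow from a local limit theorem for $\Tr(\rho^{\otimes n}-e^u\sigma^{\otimes n})_+$.
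\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\hilh$ be a finite dimensional complex Hilbert space and let $\rho,\sigma$ be states on $\hilh$, that is, positive operators of trace one. We take $\sigma$ invertible, which is no restriction when the relative entropy $D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$ is finite. Write $\rho_n=\rho^{\otimes n}$ and $\sigma_n=\sigma^{\otimes n}$. The basic quantity of quantum hypothesis testing is the optimal probability of success
\[
p_n(R)=\max\big\{\Tr\rho_nT\ :\ 0\le T\le I,\ \Tr\sigma_nT\le e^{-R}\big\}.
\]
Hiai and Petz \cite{HP91} and Ogawa and Nagaoka \cite{ON00} proved that $p_n(nr)$ tends to $1$ if $r<D(\rho\|\sigma)$ and to $0$ if $r>D(\rho\|\sigma)$. The second range of rates is called the strong converse regime. The exponential speed of the convergence in this regime was found by Mosonyi and Ogawa \cite{MO15}:
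\begin{equation}\label{MO}
\lim_{n\to\infty}-\frac1n\log p_n(nr)=E(r):=\sup_{\alpha>1}\frac{\alpha-1}{\alpha}\big(r-\widetilde D_\alpha(\rho\|\sigma)\big).
\end{equation}
Here $\widetilde D_\alpha$ is the sandwiched R\'enyi divergence of \cite{MDSFT13,WWY14}. There is a critical rate $r_\infty$, defined in Section \ref{Sec2}, beyond which $E$ is affine. The range of interest is $D(\rho\|\sigma)<r<r_\infty$, and each $r$ in this range corresponds to an order $\alpha\in(1,\infty)$.

Much more is known when $\rho$ and $\sigma$ commute. The theorem of Bahadur and Ranga Rao \cite{BR60} then gives
\begin{equation}\label{classical}
p_n(nr)=\big(C+o(1)\big)\,n^{-\frac1{2\alpha}}e^{-nE(r)}
\end{equation}
with an explicit constant $C$, which has to be replaced by an oscillating factor if the log-likelihood ratio has a lattice distribution.

For noncommuting states, refinements of this kind have been pursued in the other regimes. At the Stein rate, the second order term is due to Li \cite{Li14} and to Tomamichel and Hayashi \cite{TH13}, and the logarithmic term was obtained recently, see \cite{CL26,Att26}. Below the Stein rate, Cheng and Liu \cite{CL26} determined the optimal error within a constant factor. A refined form of the quantum Chernoff bound of \cite{ACM07,NS09} is proved in \cite{NBHWX26} under a non-lattice assumption. In all these cases the answer is expressed through the pair of classical distributions that Nussbaum and Szko{\l}a \cite{NS09} attach to $\{\rho,\sigma\}$. That pair has the Petz divergences as its R\'enyi divergences, so it does not reproduce even the exponent in \eqref{MO}. The proof of \eqref{MO} uses instead the pinching of $\rho_n$ by $\sigma_n$, as in \cite{HP91,Ha02}, and the estimates involved lose polynomial factors. As far as we know, the problem of finding an asymptotic equivalent of $p_n(nr)$ for noncommuting states has remained open.

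\medskip

Our goals are the following:
\begin{enumerate}
\item to solve this problem for all noncommuting $\rho,\sigma$ and all rates $D(\rho\|\sigma)<r<r_\infty$. In the non-lattice case the answer is
\begin{equation}\label{intromain}
\lim_{n\to\infty}\sqrt n\,e^{nE(r)}p_n(nr)
=\frac{\alpha\,(\alpha-1)^{\frac1\alpha-1}}{\sqrt{2\pi W}}
\left(\frac{\langle H^\alpha\rangle\,\Pi_\alpha}{\sqrt{1+\alpha V/W}}\right)^{1/\alpha}.
\end{equation}
The numbers $V,W,\Pi_\alpha$ are computed from one copy of the states (Definition \ref{data}). The factor $\langle H^\alpha\rangle$ depends only on $\alpha$ and on the set of $t\in\R$ for which $\sigma^{it}$ commutes with $\rho$.
\item to show that pinched tests are not asymptotically optimal, even for qubits, and to compute the factor that they lose in that case.
\item to expand, up to $o(1)$, the layer cake R\'enyi divergence of order $\alpha>1$ of the pair $\{\rho_n,\sigma_n\}$. Its leading term was found by Hirche and Tomamichel \cite{HT24}.
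\end{enumerate}
The rates $r>r_\infty$ are much easier and are covered by Remark \ref{beyond}. The single rate $r=r_\infty$ is not treated here.

The paper is arranged as follows. Section \ref{Sec2} introduces a tilted state $\omega$ and the quantities appearing in \eqref{intromain}. In Section \ref{Sec3}, we write $\Tr(\rho_n-e^u\sigma_n)_+$ as the integral of a spectral shift function, and we identify this integral with the distribution function of a family of positive operators built from $\omega^{\otimes n}$ (Proposition \ref{traceformula}). We then bound such distribution functions by Schatten norms (Proposition \ref{weak}). In Section \ref{Sec4}, we construct the limiting family, which acts on finitely many harmonic oscillators, and we compute its spectrum. In Section \ref{Sec5}, we prove the local limit theorem (Theorem \ref{LLT}). The three results announced above are deduced in Section \ref{Sec6}, see Theorems \ref{main}, \ref{pinch} and \ref{layer}.

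Several of our tools come from earlier work. The representation of Section \ref{Sec3} combines the simplest case of Krein's trace formula \cite{Kr53} with the Birman--Schwinger principle. Its Mellin transform is the formula for layer cake divergences conjectured in \cite{BHT25} and proved in \cite{LHC25}. Expressing a Schatten norm through a distribution function with the weight $e^v\,dv$ is Haagerup's construction of noncommutative $L^p$-spaces, see \cite{Ha79,FK86}. The principle that such norms pass to the limit along with modular correlation functions is in the spirit of \cite{Ra02,Ju06}. The oscillators are those of the quantum central limit theorem \cite{GVV89} and of quantum local asymptotic normality \cite{KG09}. The main difficulty is that a central limit theorem describes $\log\sigma_n$ on the scale $\sqrt n$, whereas the problem involves a window of size $1$. We overcome it by showing that noncommutativity suppresses, in Schatten norm, all the frequencies of this window outside a discrete subgroup of $\R$.

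\medskip

\noindent\textbf{Notations and conventions.}
\begin{enumerate}[-]
\item We assume throughout that $\rho\sigma\ne\sigma\rho$. We put $L=\log\sigma$ and $L_n=\log\sigma_n$.
\item $\|\cdot\|_p$ is the Schatten norm, $\|\cdot\|$ is the operator norm, and $N(\lambda;A)$ is the number of singular values of $A$ that exceed $\lambda$.
\item If $\varpi$ is a state, the operators $\varpi^s$, $s\in\C$, and $f(\log\varpi)$ are taken to be zero on $\ker\varpi$.
\item $\widehat w(t)=\int_\R w(y)e^{-ity}dy$, and $\varphi_a(y)=(2\pi a)^{-1/2}e^{-y^2/2a}$ for $a>0$.
\item $\langle f\rangle$ is the mean value of a periodic, possibly constant, function $f$ on $\R$.
\item $C$ denotes a positive constant which does not depend on $n$.
\end{enumerate}

\section{Preliminaries}\label{Sec2}

\subsection{The tilted state}
For $\alpha>1$, set $\theta=1-1/\alpha$ and
\[
S_\alpha=\sigma^{-\theta/2}\rho\,\sigma^{-\theta/2},\qquad
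\psi(\alpha)=\log\Tr S_\alpha^\alpha,\qquad
\omega_\alpha=e^{-\psi(\alpha)}S_\alpha^\alpha,\qquad
r_\alpha=D(\omega_\alpha\|\sigma).
\]
By definition, $\widetilde D_\alpha(\rho\|\sigma)=\psi(\alpha)/(\alpha-1)$. The nonzero eigenvalues of $S_\alpha$ are those of $\rho^{1/2}\sigma^{-\theta}\rho^{1/2}$, which is invertible on the range of $\rho$. Hence $\psi$ is real analytic. Differentiation gives $\psi'(\alpha)=\Tr\omega_\alpha(\log S_\alpha-L/\alpha)$, that is,
\begin{equation}\label{ralpha}
r_\alpha=\alpha\psi'(\alpha)-\psi(\alpha).
\end{equation}
The function $\alpha\mapsto r_\alpha$ is continuous, bounded, and tends to $D(\rho\|\sigma)$ as $\alpha\downarrow1$. We let $r_\infty=\sup_{\alpha>1}r_\alpha$. Then every $r$ with $D(\rho\|\sigma)<r<r_\infty$ equals $r_\alpha$ for some $\alpha>1$.

From now on $\alpha>1$ is fixed. We write $\psi,\omega,r$ for $\psi(\alpha),\omega_\alpha,r_\alpha$, and $\omega_n=\omega^{\otimes n}$. Note that
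\begin{equation}\label{factor}
\rho_n=e^{n\psi/\alpha}\,\sigma_n^{\theta/2}\,\omega_n^{1/\alpha}\,\sigma_n^{\theta/2}.
\end{equation}
In particular $\omega$ does not commute with $L$. Let $\omega=\sum_a aP_a$ be the spectral decomposition of $\omega$, where $a$ runs over the distinct eigenvalues, including $0$ if it occurs.

\begin{dfn}\label{data}
Let $0\le q_1<\dots<q_m<1$ be the distinct values of $b/a$, where $a>b$ are eigenvalues of $\omega$ with $P_aLP_b\ne0$. Thus $m\ge1$. Define $g_k>0$, $\nu_k\ge1$, $W>0$ and $V\ge0$ by
\begin{gather*}
g_k^2=\sum_{a>b,\ b/a=q_k}(a-b)\|P_aLP_b\|_2^2,\qquad
\nu_k=\frac{1+q_k^{1/\alpha}}{1-q_k^{1/\alpha}},\\
W=\sum_{k=1}^m g_k^2\nu_k,\qquad
V=\sum_{a>0}a\,\|P_a(\log a-r-L)P_a\|_2^2.
\end{gather*}
For $1\le j\le m-1$, let $\mu_j$ be the unique solution in $(\nu_j,\nu_{j+1})$ of
\begin{equation}\label{secular}
\sum_{k=1}^m\frac{g_k^2\nu_k}{\nu_k^2-\mu^2}=0.
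\end{equation}
Finally, for $\operatorname{Re}s>0$, set
\[
F_s(\nu)=\Big(\frac{\nu+1}2\Big)^s-\Big(\frac{\nu-1}2\Big)^s,\qquad
\Pi_s=\frac{\prod_{k=1}^mF_s(\nu_k)}{\prod_{j=1}^{m-1}F_s(\mu_j)}.
\]
\end{dfn}

We will use the identity $F_s\big(\frac{1+\kappa}{1-\kappa}\big)=(1-\kappa^s)(1-\kappa)^{-s}$, valid for $0\le\kappa<1$.

\subsection{Two subgroups of the real line}
Let
\[
G=\{t\in\R:\sigma^{it}\rho=\rho\sigma^{it}\},\qquad
G_0=\{t\in\R:|\Tr\omega^{1-it}\sigma^{it}|=1\}.
\]
The set $G$ is a closed proper subgroup of $\R$, so either $G=\{0\}$ or $G=\frac{2\pi}d\Z$ for some $d>0$. By \eqref{factor}, $t\in G$ if and only if $\sigma^{it}$ commutes with $\omega$. The function $t\mapsto\Tr\omega^{1+it}\sigma^{-it}$ is the characteristic function of the Nussbaum--Szko{\l}a log-likelihood ratio of the pair $\{\omega,\sigma\}$. Hence $G_0$ is a closed subgroup too. We speak of the \emph{non-lattice case} if $G_0=\{0\}$, and of the \emph{lattice case} otherwise.

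Fix an eigenvalue $a_0>0$ of $\omega$ and an eigenvalue $b_0$ of $\sigma$ whose eigenspaces are not orthogonal, and put $y_0=\log(a_0/b_0)$.

\begin{lma}\label{groups}
Let $\gamma\in G_0$. Then $\gamma\in G$, $\omega^{1-i\gamma}\sigma^{i\gamma}=e^{-i\gamma y_0}\omega$, and $q_k^{i\gamma}=1$ whenever $q_k>0$.
\end{lma}

\begin{proof}
The number $\chi=\Tr\omega^{1-i\gamma}\sigma^{i\gamma}$ is the Hilbert--Schmidt inner product of the unit vectors $\sigma^{i\gamma}\omega^{1/2}$ and $\omega^{1/2+i\gamma}$. As $|\chi|=1$, they are proportional, so that $\sigma^{i\gamma}P_a=\chi a^{i\gamma}P_a$ for every $a>0$. Hence $\sigma^{i\gamma}$ commutes with $\omega$, $\omega^{1-i\gamma}\sigma^{i\gamma}=\chi\omega$, and $b_0^{i\gamma}=\chi a_0^{i\gamma}$. For $a,b>0$ we also get $P_aLP_b=P_a\sigma^{-i\gamma}L\sigma^{i\gamma}P_b=(b/a)^{i\gamma}P_aLP_b$, which gives the last assertion.
\end{proof}

In the lattice case we thus have $G_0=\frac{2\pi}\ell\Z$, where $d/\ell$ is a positive integer.

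For a Schwartz function $w$, define $w_G(y)=\sum_{\gamma\in G}\widehat w(\gamma)e^{i\gamma y}$. This is the constant $\int w$ if $G=\{0\}$. Otherwise it equals $d\sum_{j\in\Z}w(y+jd)$, by the Poisson summation formula. The most important example is
\begin{equation}\label{hH}
h(y)=\frac{e^{\theta y}}{1+e^y},\qquad \widehat h(t)=\frac{\pi}{\sin\pi(\theta-it)},\qquad H=h_G.
\end{equation}
The function $H$ is smooth, periodic and strictly positive. If $G=\{0\}$, then $H=\pi/\sin(\pi/\alpha)$.

\subsection{Distribution functions}
By a \emph{family} we mean a measurable function $X$ from $\R$ to the compact operators on a Hilbert space. It may also depend on random variables. Its distribution function is
\[
\df(\lambda;X)=\E\int_\R N(\lambda;X(v))\,e^v\,dv,\qquad\lambda>0.
\]
Ky Fan's inequality for singular values gives
\begin{equation}\label{Fan}
\df(\lambda+\lambda';X+X')\le\df(\lambda;X)+\df(\lambda';X').
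\end{equation}
Given families $X_n$ and $X$, possibly acting on different spaces, we write $X_n\rightsquigarrow X$ if
\[
\df(\lambda'';X)\le\liminf_n\df(\lambda;X_n)\le\limsup_n\df(\lambda;X_n)\le\df(\lambda';X)
\]
whenever $0<\lambda'<\lambda<\lambda''$. In that case $\df(\lambda;X_n)\to\df(\lambda;X)$ at every point of continuity of $\df(\cdot\,;X)$.

\begin{lma}\label{conv}
Each of the following conditions implies $X_n\rightsquigarrow X$.
\begin{enumerate}[{\normalfont(i)}]
\item For every $\delta>0$ there are families $X_n'\rightsquigarrow X'$ such that $\df(\delta;X-X')\le\delta$ and $\limsup_n\df(\delta;X_n-X_n')\le\delta$.
\item The operators $X_n(v)$ and $X(v)$ are positive and uniformly bounded, and for every integer $M\ge1$,
\[
\E\int_\R\Tr X_n(v)^Me^v\,dv\longrightarrow\E\int_\R\Tr X(v)^Me^v\,dv<\infty.
\]
\end{enumerate}
\end{lma}

\begin{proof}
(i) If $\lambda-3\delta>\lambda'$, two applications of \eqref{Fan} give
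\[
\limsup_n\df(\lambda;X_n)\le\df(\lambda-2\delta;X')+\delta\le\df(\lambda';X)+2\delta.
\]
Now let $\delta\to0$. The lower bound is proved in the same way.

(ii) The functionals $f\mapsto\E\int\Tr[X_n(v)f(X_n(v))]e^vdv$ are finite positive measures on a fixed compact interval. Their moments converge, so they converge weakly to the measure attached to $X$. It remains to note that $\df(\lambda;\cdot)$ is the integral of $t^{-1}1_{(\lambda,\infty)}(t)$ against these measures.
\end{proof}

\section{A trace formula and Schatten norm estimates}\label{Sec3}

In this section we express $\Tr(\rho_n-e^u\sigma_n)_+$ as a distribution function, and we prove the estimate which will allow us to approximate it.

\subsection{The trace formula}
For a bounded Borel function $w$ and $c\in\R$, define the family
\[
X_n^{w,c}(v)=\sqrt n\,e^{-v/\alpha}\,\omega_n^{\frac1{2\alpha}}\,w(L_n-v+c)\,\omega_n^{\frac1{2\alpha}}.
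\]
With $h$ as in \eqref{hH}, let $J_n(c)=\df(1;X_n^{h,c})$.

\begin{ppsn}\label{traceformula}
Let $u\in\R$ and
\begin{equation}\label{cu}
c=\alpha u-n\psi+\frac\alpha2\log n.
\end{equation}
Then
\begin{equation}\label{tf}
\Tr(\rho_n-e^u\sigma_n)_+=e^{u-c}J_n(c)=n^{-\alpha/2}e^{n\psi-(\alpha-1)u}J_n(c).
\end{equation}
\end{ppsn}

\begin{proof}
The left-hand side equals $\int_0^\infty\Xi(\lambda)d\lambda$, where $\Xi(\lambda)$ is the number of eigenvalues of $\rho_n-e^u\sigma_n$ above $\lambda$. (On $(0,\infty)$, this is the spectral shift function of the pair $\{\rho_n-e^u\sigma_n,-e^u\sigma_n\}$.) Put $B=e^u\sigma_n+\lambda$. By Sylvester's law of inertia, $\Xi(\lambda)=N(1;B^{-1/2}\rho_nB^{-1/2})$. For $\lambda=e^{u+v-c}$ we have
\[
e^{n\psi/\alpha}\sigma_n^\theta B^{-1}
=e^{n\psi/\alpha-u-(v-c)/\alpha}\,h(L_n-v+c)
=\sqrt n\,e^{-v/\alpha}h(L_n-v+c).
\]
By \eqref{factor}, the operators $B^{-1/2}\rho_nB^{-1/2}$ and $X_n^{h,c}(v)$ therefore have the same nonzero eigenvalues, with the same multiplicities. Since $d\lambda=e^{u-c}e^vdv$, the formula follows.
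\end{proof}

\subsection{Estimates for the distribution function}
Let
\[
\Delta(t)=\|\sigma^{it}\omega\sigma^{-it}-\omega\|_1,\qquad
d\mm_n(t)=\sqrt n\,\exp\Big(-\frac{n\Delta(t)^2}{8\alpha}\Big)dt.
\]
The function $\Delta$ is continuous, even, subadditive and $G$-periodic, and it vanishes exactly on $G$. Taylor's formula gives $\Delta(t)\ge|t|\,\|[L,\omega]\|_1-2t^2\|L\|^2$. Hence there are $c_0,\delta_0>0$, which can be chosen locally uniformly in $\alpha$, such that
\begin{equation}\label{nondeg}
\Delta(t)\ge c_0|t|\qquad\text{for }|t|\le2\delta_0.
\end{equation}

\begin{lma}\label{measures}
We have $\mm_n([a,a+1])\le C$ for all $a\in\R$ and all $n$, where $C$ is locally bounded in $\alpha$. Moreover, $\mm_n(K)\to0$ for every compact set $K$ disjoint from $G$.
\end{lma}

\begin{proof}
Consider a closed interval of length $\delta_0$, and let $t_*$ minimize $\Delta$ on it. On this interval, $2\Delta(t)\ge\Delta(t)+\Delta(t_*)\ge\Delta(t-t_*)\ge c_0|t-t_*|$. Its $\mm_n$-measure is thus at most $\int_\R\exp(-c_0^2t^2/32\alpha)dt$. The second assertion holds because $\min_K\Delta>0$.
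\end{proof}

\begin{ppsn}\label{weak}
For every Schwartz function $w$, all $c\in\R$ and all $\lambda>0$,
\[
\df(\lambda;X_n^{w,c})\le\frac1{\alpha-1}\Big(\frac1{\pi\lambda}\int_\R|\widehat w|\,d\mm_n\Big)^\alpha.
\]
In particular, $\df(\lambda;X_n^{w,c})\le C\lambda^{-\alpha}$, with $C$ independent of $n$, $c$ and $\lambda$.
\end{ppsn}

\begin{proof}
Let $Y_t=\omega_n^{1/2\alpha}\sigma_n^{it}\omega_n^{1/2\alpha}$ and $\omega'=\sigma^{it}\omega\sigma^{-it}$. The Araki--Lieb--Thirring inequality \cite{Ar90} states that $\|A^{1/\alpha}B^{1/\alpha}\|_\alpha^\alpha\le\|AB\|_1$ for positive matrices $A,B$. The inequality of Fuchs and van de Graaf \cite{FG99} states that $\|\omega^{1/2}\omega'^{1/2}\|_1^2\le1-\frac14\|\omega-\omega'\|_1^2$. As Schatten norms are multiplicative on tensor products, we obtain
\begin{equation}\label{decay}
\|Y_t\|_\alpha=\big\|\omega^{\frac1{2\alpha}}\omega'^{\frac1{2\alpha}}\big\|_\alpha^n\le\exp\Big(-\frac{n\Delta(t)^2}{8\alpha}\Big).
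\end{equation}
By Fourier inversion,
\[
\frac2\lambda X_n^{w,c}(v)=\frac{\sqrt n}{\pi\lambda}\,e^{-v/\alpha}\int_\R\widehat w(t)e^{it(c-v)}Y_t\,dt.
\]
Put $\mathcal I=\frac{\sqrt n}{\pi\lambda}\int|\widehat w(t)|\,\|Y_t\|_\alpha dt$, which we may assume to be nonzero. The right-hand side above is an average of unimodular multiples of the operators $\mathcal Ie^{-v/\alpha}Y_t/\|Y_t\|_\alpha$, with respect to a probability measure in $t$ that does not depend on $v$.

The function $\Theta(A)=\Tr(|A|-1)_+$ is convex, because it is the supremum over $j\ge0$ of the sum of the $j$ largest singular values of $A$, minus $j$. Also $N(2;A)\le\Theta(A)$, and
\[
\int_\R\Theta(e^{-v/\alpha}A)\,e^v\,dv=\frac{\|A\|_\alpha^\alpha}{\alpha-1}.
\]
Jensen's inequality now gives $\df(\lambda;X_n^{w,c})\le\mathcal I^\alpha/(\alpha-1)$. We conclude by \eqref{decay} and Lemma \ref{measures}.
\end{proof}

\begin{crl}\label{tails}
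For all large $n$ and all $x\in\R$, $J_n(nr+x\sqrt n)\le Ce^{-|x|/\alpha}$.
\end{crl}

\begin{proof}
We apply Propositions \ref{traceformula} and \ref{weak} with $\alpha'=\alpha\pm n^{-1/2}$ in place of $\alpha$. By \eqref{hH} and Lemma \ref{measures} the constants stay bounded, so
\[
\Tr(\rho_n-e^u\sigma_n)_+\le Cn^{-\alpha'/2}e^{n\psi(\alpha')-(\alpha'-1)u}.
\]
We compare this with \eqref{tf} and use $n\psi(\alpha')=n\psi\pm\sqrt n\,\psi'(\alpha)+O(1)$. This gives
\[
J_n(c)\le C\exp\Big(\mp\frac{u+\frac12\log n-n\psi'(\alpha)}{\sqrt n}\Big).
\]
By \eqref{ralpha} and \eqref{cu}, the numerator equals $(c-nr)/\alpha$.
\end{proof}

\section{The Gaussian model}\label{Sec4}

We now construct the family which will be the limit of $X_n^{w,c}$, and we compute its distribution function.

\subsection{A thermal state restricted to a hyperplane}
Let $\mathcal N_1,\dots,\mathcal N_m$ be the number operators on $L^2(\R^m)$, which are diagonal in the basis of Hermite functions. With $g=(g_1,\dots,g_m)$, define
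\[
\Omega_0=\prod_{k=1}^m(1-q_k),\qquad
\Omega=\Omega_0\prod_{k=1}^mq_k^{\mathcal N_k},\qquad
(\Phi f)(\bx)=\sqrt2\,(g\cdot\bx)f(\bx).
\]
Here $0^{\mathcal N_k}$ is the projection onto $\ker\mathcal N_k$. The operator $\Omega$ is a state.

\begin{lma}\label{spectrum}
There are positive trace class operators $\T_y$, $y\in\R$, with the following properties.
\begin{enumerate}[{\normalfont(i)}]
\item The map $y\mapsto\T_y$ is bounded and uniformly continuous in trace norm.
\item $\Omega^{\frac1{2\alpha}}f(\Phi)\Omega^{\frac1{2\alpha}}=\int_\R f(y)\T_y\,dy$ for every bounded Borel function $f$.
\item The nonzero eigenvalues of $\T_y/\varphi_W(y)$ do not depend on $y$. If $\gamma\in G_0$ and $s=\alpha(1-i\gamma)$, then
\[
\Tr\T_y^s=\Omega_0^{-i\gamma}\,\Pi_s\,\varphi_W(y)^s.
\]
\end{enumerate}
\end{lma}

\begin{proof}
Let $0\le\kappa<1$ and $\nu=\frac{1+\kappa}{1-\kappa}$. By Mehler's formula, the kernel of $\kappa^{\mathcal N}$ on $L^2(\R)$ is a positive multiple of
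\begin{equation}\label{Mehler}
\exp\Big(-\frac{(x+x')^2}{4\nu}-\frac{\nu(x-x')^2}4\Big).
\end{equation}
Put $\M=\operatorname{diag}(\nu_1,\dots,\nu_m)$ and $\bx_*=\M g/(\sqrt2\,W)$. Every point of $\R^m$ is uniquely of the form $y\bx_*+\bx$ with $\bx\in g^\perp$, and in these coordinates $\Phi$ is the multiplication by $y$. Let $j_0$ be the constant Jacobian of these coordinates. Define $Z_y:L^2(\R^m)\to L^2(g^\perp)$ by
\[
(Z_yf)(\bx)=j_0^{1/2}\,\big(\Omega^{\frac1{2\alpha}}f\big)(y\bx_*+\bx),
\]
where $L^2(g^\perp)=\C$ if $m=1$. By \eqref{Mehler}, the kernel of $\Omega^{1/2\alpha}$ is a Schwartz function. Hence $y\mapsto Z_y$ is continuous in Hilbert--Schmidt norm and vanishes at infinity. It follows that $\T_y=Z_y^*Z_y$ satisfies (i) and (ii).

The kernel of $Z_yZ_y^*$ is $j_0$ times the restriction of the kernel of $\Omega^{1/\alpha}$ to the hyperplane $y\bx_*+g^\perp$. Now $\M^{-1}\bx_*$ is orthogonal to $g^\perp$, and $\bx_*\cdot\M^{-1}\bx_*=1/(2W)$. So \eqref{Mehler} gives $Z_yZ_y^*=\varphi_W(y)\mathsf K$, where $\mathsf K$ does not depend on $y$ and has a kernel proportional to
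\[
\exp\Big(-\tfrac14(\bx+\bx')\cdot\M^{-1}(\bx+\bx')-\tfrac14(\bx-\bx')\cdot\M(\bx-\bx')\Big),\qquad\bx,\bx'\in g^\perp.
\]
By \eqref{secular}, the vectors $\bx_j=(\M-\mu_j^2\M^{-1})^{-1}g$ belong to $g^\perp$. They satisfy $\bx\cdot\M\bx_j=\mu_j^2\,\bx\cdot\M^{-1}\bx_j$ for all $\bx\in g^\perp$. As the $m-1$ numbers $\mu_j$ are distinct, these vectors form a basis of $g^\perp$ in which both quadratic forms are diagonal. After rescaling the basis, the forms of $\M^{-1}$ and $\M$ become $\operatorname{diag}(\mu_j^{-1})$ and $\operatorname{diag}(\mu_j)$. By \eqref{Mehler} again, $\mathsf K$ is unitarily equivalent to a multiple of $\prod_j\big(\frac{\mu_j-1}{\mu_j+1}\big)^{\mathcal N_j}$. Therefore
\[
\Tr\mathsf K^s=(\Tr\mathsf K)^s\prod_{j=1}^{m-1}F_s(\mu_j)^{-1}.
\]
Taking $f=1$ in (ii), we find $\Tr\mathsf K=\Tr\Omega^{1/\alpha}=\Omega_0^{1/\alpha}\prod_k(1-q_k^{1/\alpha})^{-1}$. By Lemma \ref{groups}, $q_k^{s/\alpha}=q_k$. Thus $(\Tr\mathsf K)^s=\Omega_0^{-i\gamma}\prod_kF_s(\nu_k)$, which proves (iii).
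\end{proof}

\subsection{The limiting profile}
Let $x,z\in\R$. Let $\xi$ be a normal random variable with mean $x$ and variance $V$, so that $\xi=x$ if $V=0$. Let $\eta$ be independent of $\xi$ and distributed as follows:
\begin{enumerate}[-]
\item $\eta=0$ if $G=\{0\}$;
\item $\eta$ is uniform on $[0,d]$ if $G\ne\{0\}$ and $G_0=\{0\}$;
\item $\eta$ is uniform on $\{z+\log\Omega_0+j\ell:0\le j<d/\ell\}$ in the lattice case.
\end{enumerate}
In all three cases,
\begin{equation}\label{eta}
\E\,e^{i\gamma\eta}=1_{G_0}(\gamma)\,e^{i\gamma z}\,\Omega_0^{i\gamma},\qquad\gamma\in G.
\end{equation}
For a Schwartz function $w\ge0$, we define the family
\[
X^{w,x,z}(v)=e^{-v/\alpha}\,w_G(\eta-v)\,\T_{-\xi}.
\]
In the non-lattice case the law of $w_G(\eta-v)$ does not depend on $v$, and so
\begin{equation}\label{nonlattice}
\df(\lambda;X^{w,x,z})=\lambda^{-\alpha}\langle w_G^\alpha\rangle\,\E\Tr\T_{-\xi}^\alpha.
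\end{equation}
To describe the general case, we put, for $\gamma\in G_0$ and $s=\alpha(1-i\gamma)$,
\begin{equation}\label{Agamma}
A_\gamma(x)=\frac{\big\langle e^{-i\gamma y}H(y)^s\big\rangle}{1-i\gamma}\cdot
\frac{\Pi_s}{(2\pi W)^{s/2}\,(1+sV/W)^{1/2}}\,
\exp\Big(-\frac{sx^2}{2(W+sV)}\Big),
\end{equation}
with the principal branch of the square root, and
\begin{equation}\label{Jdef}
J(x,z)=\sum_{\gamma\in G_0}A_\gamma(x)e^{i\gamma z}.
\end{equation}
In the non-lattice case, $J(x,z)$ is simply the Gaussian function $A_0(x)$.

\begin{ppsn}\label{profile}
The function $(\lambda,x,z)\mapsto\df(\lambda;X^{h,x,z})$ is continuous, and $\df(1;X^{h,x,z})=J(x,z)$. Moreover,
\[
C^{-1}A_0(x)\le J(x,z)\le\sum_{\gamma\in G_0}|A_\gamma(x)|\le CA_0(x).
\]
\end{ppsn}

\begin{proof}
A Gaussian integration shows that \eqref{Agamma} can be written, with the help of Lemma \ref{spectrum}, as
\begin{equation}\label{Agamma2}
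A_\gamma(x)=\frac{\Omega_0^{i\gamma}}{1-i\gamma}\big\langle e^{-i\gamma y}H(y)^s\big\rangle\,\E\Tr\T_{-\xi}^s.
\end{equation}
In the non-lattice case, all the assertions then follow from \eqref{nonlattice}.

Consider the lattice case, and let $\Psi(y)=y+\alpha\log H(y)$. Since $e^{y/\alpha}h(y)=e^y/(1+e^y)$ has a positive derivative, so does $e^{y/\alpha}H(y)$. Hence $\Psi$ is an increasing diffeomorphism of $\R$, and $\Psi(y+d)=\Psi(y)+d$. An eigenvalue $a>0$ of $\T_{-\xi}$ contributes to $\df(\lambda;X^{h,x,z})$ the expectation of
\[
\int_{\{v\,:\,aH(\eta-v)>\lambda e^{v/\alpha}\}}e^v\,dv=\exp\Big(\eta-\Psi^{-1}\big(\eta-\alpha\log(a/\lambda)\big)\Big).
\]
This is a continuous function of $(a,\lambda,\eta)$, and it lies between $(a\min H/\lambda)^\alpha$ and $(a\max H/\lambda)^\alpha$. By Lemma \ref{spectrum}(iii) and dominated convergence, $\df(\lambda;X^{h,x,z})$ is continuous, and $\df(1;X^{h,x,z})\ge C^{-1}A_0(x)$.

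The function $z\mapsto\df(1;X^{h,x,z})$ is $\ell$-periodic. Its Fourier coefficient at $\gamma\in G_0$ is
\[
\frac1d\int_0^de^{-i\gamma z}\,\E\int_\R N\big(e^{v/\alpha};H(z+\log\Omega_0-v)\T_{-\xi}\big)e^v\,dv\,dz.
\]
For fixed $v$ we substitute $y=z+\log\Omega_0-v$. Since $\int_\R N(e^{v/\alpha};A)e^{(1-i\gamma)v}dv=\Tr A^s/(1-i\gamma)$ for positive trace class $A$, we obtain the right-hand side of \eqref{Agamma2}.

Finally, $\langle e^{-i\gamma y}H^s\rangle=\langle H^\alpha e^{-i\gamma\Psi}\rangle$. Taking $\Psi$ as a new variable, we see that these numbers are Fourier coefficients of a smooth $d$-periodic function, so they are summable. As $|\Tr\T_y^s|\le\Tr\T_y^\alpha$, we get $\sum_\gamma|A_\gamma(x)|\le CA_0(x)$. Hence the Fourier series \eqref{Jdef} converges to $\df(1;X^{h,x,z})$ everywhere.
\end{proof}

\section{The local limit theorem}\label{Sec5}

In Subsection \ref{aux} and in Proposition \ref{limit}, we fix $x,z\in\R$ and a real sequence $(c_n)$ such that
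\begin{equation}\label{cn}
\frac{c_n-nr}{\sqrt n}\to x\qquad\text{and}\qquad e^{i\gamma(c_n-ny_0)}\to e^{i\gamma z}\quad\text{for all }\gamma\in G_0.
\end{equation}
The second condition is void in the non-lattice case.

\subsection{Auxiliary lemmas}\label{aux}
The first lemma is a quantum central limit theorem which keeps track of the frequencies in $G$.

\begin{lma}\label{CLT}
For $1\le j\le M$, let $\gamma_j\in G$ and $s_j,t_j\in\R$, with $\sum_js_j=0$. Put $\gamma=\sum_j\gamma_j$, $t=\sum_jt_j$ and $\tau_n=\gamma+t/\sqrt n$. Then
\begin{multline}\label{CLTeq}
\lim_{n\to\infty}e^{i\tau_nc_n}\Tr\Big[\omega_n^{1-i\tau_n}\prod_{j=1}^M\omega_n^{is_j}e^{i(\gamma_j+t_j/\sqrt n)L_n}\Big]\\
=\E\,e^{i\gamma\eta+it\xi}\,\Tr\Big[\Omega^{1-i\gamma}\prod_{j=1}^M\Omega^{is_j}e^{it_j\Phi}\Big],
\end{multline}
where the products are ordered from left to right.
\end{lma}

\begin{proof}
The trace on the left is the $n$-th power of a trace on $\hilh$. The unitaries $e^{i\gamma_jL}$ commute with all the other factors, so this trace on $\hilh$ tends to $\Tr\omega^{1-i\gamma}\sigma^{i\gamma}$. If $\gamma\notin G_0$, its $n$-th power tends to $0$, and the right-hand side of \eqref{CLTeq} vanishes by \eqref{eta}.

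Let $\gamma\in G_0$. By Lemma \ref{groups}, the expression under the limit is
\[
e^{i\gamma(c_n-ny_0)}\,e^{it(c_n-nr)/\sqrt n}\,\zeta(n^{-1/2})^n,\qquad
\zeta(\varepsilon)=\Tr\Big[\omega e^{-i\varepsilon t\Lambda}\prod_{j=1}^M\omega^{is_j}e^{i\varepsilon t_jL}\Big],
\]
where $\Lambda=\sum_{a>0}(\log a-r)P_a$. We have $\zeta(0)=1$. Since $r=D(\omega\|\sigma)$, we also have $\zeta'(0)=it\Tr\omega(L-\Lambda)=0$. Hence the limit in \eqref{CLTeq} is $\exp(i\gamma z+itx+\zeta''(0)/2)$. Writing $s_{jl}=s_{j+1}+\dots+s_l$, we compute
\begin{align*}
-\zeta''(0)={}&t^2\Tr\omega\Lambda^2-2t^2\Tr\omega\Lambda L+\sum_jt_j^2\Tr\omega L^2\\
&+2\sum_{j<l}t_jt_l\Tr\big[\omega^{1-is_{jl}}L\omega^{is_{jl}}L\big].
\end{align*}
We insert $L=\sum_{a,b}P_aLP_b$. The first two terms and the blocks with $a=b$ add up to $Vt^2$. Grouping the remaining blocks as in Definition \ref{data}, we get $-\zeta''(0)=Vt^2+\sum_kg_k^2\Gamma_k$, where
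\[
\Gamma_k=\frac{1+q_k}{1-q_k}\sum_jt_j^2+2\sum_{j<l}t_jt_l\,\frac{q_k^{is_{jl}}+q_k^{1-is_{jl}}}{1-q_k},
\]
and where the second sum is omitted if $q_k=0$.

We turn to the right-hand side of \eqref{CLTeq}. By Lemma \ref{groups}, $\Omega^{1-i\gamma}=\Omega_0^{-i\gamma}\Omega$. In view of \eqref{eta}, it remains to prove that
\[
\Tr\Big[\Omega\prod_j\Omega^{is_j}e^{it_j\Phi}\Big]=\exp\Big(-\frac12\sum_kg_k^2\Gamma_k\Big).
\]
Both sides factorize over $k$, so we may consider a single oscillator, with parameters $q$ and $g$. If $q=0$, every $\Omega^{is_j}$ is the projection onto the ground state, and the trace equals $\prod_je^{-g^2t_j^2/2}$.

If $q>0$, the product equals $\prod_je^{it_j\Phi_j}$, where $\Phi_j$ is the conjugate of $\Phi$ by $\Omega^{i(s_1+\dots+s_j)}$. The $\Phi_j$ are field operators and $\Omega$ is quasi-free (see \cite[Section 5.2]{BR97}), so
\[
\Tr\Big[\Omega\prod_je^{it_j\Phi_j}\Big]=\exp\Big(-\frac12\sum_jt_j^2\Tr\Omega\Phi_j^2-\sum_{j<l}t_jt_l\Tr\Omega\Phi_j\Phi_l\Big).
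\]
For $j\le l$, with $s_{jj}=0$, a computation in the Hermite basis gives
\[
\Tr\Omega\Phi_j\Phi_l=g^2\sum_{p\ge0}(1-q)q^p\big((p+1)q^{is_{jl}}+pq^{-is_{jl}}\big)=g^2\,\frac{q^{is_{jl}}+q^{1-is_{jl}}}{1-q}.
\]
This is the required value.
\end{proof}

In the next lemma, the window $w$ is spread over the scale $\sqrt n$.

\begin{lma}\label{smoothed}
Let $w\ge0$ be a Schwartz function and let $\varepsilon>0$. Put
\begin{gather*}
w_n(y)=n^{-1/2}\,w_G(y)\,\varphi_\varepsilon(y/\sqrt n),\\
X_\varepsilon(v)=e^{-v/\alpha}\,w_G(\eta-v)\,\Omega^{\frac1{2\alpha}}\varphi_\varepsilon(\Phi+\xi)\Omega^{\frac1{2\alpha}}.
\end{gather*}
Then $X_n^{w_n,c_n}\rightsquigarrow X_\varepsilon$.
\end{lma}

\begin{proof}
Each of these families has the form $Q(v)B(v)Q(v)$ with $Q(v)=(e^{-v}\varpi)^{1/2\alpha}$. Here either $\varpi=\omega_n$ and $B(v)=\sqrt n\,w_n(L_n-v+c_n)$, or $\varpi=\Omega$ and $B(v)=w_G(\eta-v)\varphi_\varepsilon(\Phi+\xi)$. In both cases $0\le B(v)\le C_\varepsilon$, with $C_\varepsilon$ independent of $n$.

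\emph{Step 1: truncation.} Let $K>1$. Choose $f\in C_c^\infty(\R)$ with $0\le f(y)\le e^{y/2\alpha}$, with equality on $[-2K,K]$, and with $f(y)=0$ for $y\ge K+1$. Put $Q_0(v)=f(\log\varpi-v)$. Then $Q=Q_0+Q_++Q_-$, where $Q_+$ and $Q_-$ are the parts of $Q-Q_0$ in the spectral subspaces $\log\varpi-v>K$ and $\log\varpi-v<-2K$. Since $\Tr\varpi=1$,
\[
\int_\R\operatorname{rank}Q_+(v)\,e^v\,dv\le e^{-K}.
\]
Moreover, $\|Q_-\|\le e^{-K/\alpha}$ and $\|Q_0\|\le\|Q_0+Q_-\|\le e^{(K+1)/2\alpha}$. Write
\[
QBQ-Q_0BQ_0=\big[Q_+BQ+(Q_0+Q_-)BQ_+\big]+\big[Q_-B(Q_0+Q_-)+Q_0BQ_-\big].
\]
The first bracket has rank at most $2\operatorname{rank}Q_+$. The second has norm at most $\delta_K=2C_\varepsilon e^{(1-K)/2\alpha}$. Hence $\df(\delta_K;QBQ-Q_0BQ_0)\le2e^{-K}$. By Lemma \ref{conv}, it is enough to show that, for fixed $f$ and $M\ge1$, the moments $\E\int\Tr(Q_0^2B)^Me^vdv$ converge to the corresponding moment for $\varpi=\Omega$.

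\emph{Step 2: moments.} Write $f(y)^2=\int f_1(s)e^{isy}ds$ with $f_1\in L^1(\R)$. Let $f_2(s)=\int f(y)^2e^{(is-1)y}dy$, which is bounded and continuous. Then
\[
Q_0(v)^2=\int_\R f_1(s)e^{-isv}\varpi^{is}ds,\qquad
\int_\R Q_0(v)^2e^{(1-is)v}dv=f_2(s)\varpi^{1-is},
\]
and the second integral converges absolutely in trace norm. Let $U_1,\dots,U_M$ be unitaries and let $\tau\in\R$. We use the first formula for the factors $2,\dots,M$ below and the second formula for the first factor. This gives the multiple operator integral
\begin{multline}\label{MOI}
\int_\R\Tr\Big[\prod_{j=1}^MQ_0(v)^2U_j\Big]e^{(1-i\tau)v}dv\\
=\int_{\R^{M-1}}f_2(\tau-s_1)\prod_{j=2}^Mf_1(s_j)\;\Tr\Big[\varpi^{1-i\tau}\prod_{j=1}^M\varpi^{is_j}U_j\Big]ds_2\cdots ds_M,
\end{multline}
where $s_1=-(s_2+\dots+s_M)$. The last trace has modulus at most $1$.

Let $\pi_\varepsilon$ be the finite complex measure on $G\times\R$ with density $\frac1{2\pi}\widehat w(\gamma)e^{-\varepsilon t^2/2}$. In the two cases we have, respectively,
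\[
B(v)=\int e^{i(\gamma+t/\sqrt n)(L_n-v+c_n)}d\pi_\varepsilon(\gamma,t),\qquad
B(v)=\int e^{i\gamma(\eta-v)}e^{it(\Phi+\xi)}d\pi_\varepsilon(\gamma,t).
\]
We insert these formulas in the $M$-th moment. We then apply \eqref{MOI}, with $\tau=\sum_j(\gamma_j+t_j/\sqrt n)$ in the first case and $\tau=\sum_j\gamma_j$ in the second. The resulting integrands converge pointwise, by Lemma \ref{CLT} and the continuity of $f_2$. The dominated convergence theorem completes the proof.
\end{proof}

\subsection{The limit theorem}
We now return to a window of size $1$, by means of Proposition \ref{weak}.

\begin{ppsn}\label{limit}
Assume \eqref{cn}. Then $X_n^{w,c_n}\rightsquigarrow X^{w,x,z}$ for every Schwartz function $w\ge0$.
\end{ppsn}

\begin{proof}
We apply Lemma \ref{conv}(i) to the families of Lemma \ref{smoothed}. By Lemma \ref{spectrum},
\[
\Omega^{\frac1{2\alpha}}\varphi_\varepsilon(\Phi+\xi)\Omega^{\frac1{2\alpha}}=\int_\R\varphi_\varepsilon(y+\xi)\T_y\,dy\underset{\varepsilon\to0}{\longrightarrow}\T_{-\xi}
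\]
in trace norm, uniformly in $\xi$. As $w_G$ is bounded and $\int N(\delta;e^{-v/\alpha}A)e^vdv=\delta^{-\alpha}\|A\|_\alpha^\alpha$, it follows that $\df(\delta;X^{w,x,z}-X_\varepsilon)\to0$ as $\varepsilon\to0$, for every $\delta>0$.

On the other hand, $X_n^{w,c_n}-X_n^{w_n,c_n}=X_n^{w-w_n,c_n}$. By Proposition \ref{weak}, it remains to prove that
\begin{equation}\label{error}
\limsup_{n\to\infty}\int_\R|\widehat w-\widehat w_n|\,d\mm_n\le C\varepsilon,
\end{equation}
with $C$ independent of $\varepsilon$. We have
\[
\widehat w_n(t)=\sum_{\gamma\in G}\widehat w(\gamma)e^{-\varepsilon n(t-\gamma)^2/2}.
\]
For $n\ge1/\varepsilon$, the integrand in \eqref{error} is therefore at most $C(1+t^2)^{-1}$. By Lemma \ref{measures}, the integral over $\{t:\operatorname{dist}(t,G)\ge\delta_0\}$ tends to $0$.

By \eqref{nondeg}, the intervals $|t-\gamma|<\delta_0$, $\gamma\in G$, are disjoint. On each of them we substitute $t=\gamma+y/\sqrt n$ and use \eqref{nondeg} and the periodicity of $\Delta$. For fixed $\gamma$ and $y$, we have $(\widehat w-\widehat w_n)(\gamma+y/\sqrt n)\to\widehat w(\gamma)(1-e^{-\varepsilon y^2/2})$. By dominated convergence on $G\times\R$, the upper limit in \eqref{error} is at most
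\[
\sum_{\gamma\in G}|\widehat w(\gamma)|\int_\R\big(1-e^{-\varepsilon y^2/2}\big)e^{-c_0^2y^2/8\alpha}dy\le C\varepsilon.\qedhere
\]
\end{proof}

We arrive at the main result of this section.

\begin{thm}\label{LLT}
Let $\rho,\sigma$ be noncommuting states, with $\sigma$ invertible, and let $\alpha>1$. Let $J$ be given by \eqref{Agamma} and \eqref{Jdef}. Then, as $n\to\infty$,
\[
\Tr(\rho_n-e^u\sigma_n)_+=n^{-\alpha/2}e^{n\psi-(\alpha-1)u}\Big[J\Big(\frac{c-nr}{\sqrt n},\,c-ny_0\Big)+o(1)\Big],
\]
where $c=\alpha u-n\psi+\frac\alpha2\log n$, and the term $o(1)$ is uniform in $u\in\R$.
\end{thm}

\begin{proof}
Let $(c_n)$ be any real sequence and $x_n=(c_n-nr)/\sqrt n$. By Proposition \ref{traceformula}, we have to show that $J_n(c_n)-J(x_n,c_n-ny_0)\to0$. We may pass to a subsequence along which either $|x_n|\to\infty$ or \eqref{cn} holds for some $x,z$. In the first case both terms tend to $0$, by Corollary \ref{tails} and Proposition \ref{profile}. In the second case both tend to $J(x,z)$, by Propositions \ref{limit} and \ref{profile}.
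\end{proof}

\section{Exact asymptotics}\label{Sec6}

\subsection{The optimal probability of success}
For $x,z\in\R$, define
\[
\mathcal C(x,z)=\inf_{y\in\R}\big(e^{y/\alpha}+e^{-\theta y}J(x,z+y)\big).
\]
By Proposition \ref{profile}, $\mathcal C$ is continuous and strictly positive. In the lattice case it is $\ell$-periodic in $z$. The following is the main result of the paper.

\begin{thm}\label{main}
Let $\rho,\sigma$ be noncommuting states, with $\sigma$ invertible. Let $\alpha>1$ and $r=r_\alpha$. If $(R_n-nr)/\sqrt n\to x\in\R$, then
\[
p_n(R_n)=\frac{e^{n\psi/\alpha-\theta R_n}}{\sqrt n}\Big[\mathcal C(x,R_n-ny_0)+o(1)\Big].
\]
In the non-lattice case, $\mathcal C(x,z)$ does not depend on $z$ and equals
\[
\frac{\alpha(\alpha-1)^{-\theta}}{\sqrt{2\pi W}}
\left(\frac{\langle H^\alpha\rangle\,\Pi_\alpha}{\sqrt{1+\alpha V/W}}\right)^{1/\alpha}
\exp\Big(-\frac{x^2}{2(W+\alpha V)}\Big).
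\]
\end{thm}

For $R_n=nr$ the exponent is $\theta r-\psi/\alpha$, which is $E(r)$ by \eqref{MO}. Thus the theorem contains \eqref{intromain}.

\begin{proof}
By the minimax theorem,
\[
p_n(R)=\inf_{u\in\R}\big(e^{u-R}+\Tr(\rho_n-e^u\sigma_n)_+\big).
\]
We parametrize $u$ by $c=R_n+y$, with $c$ as in \eqref{cu}. Then $e^{u-R_n}=n^{-1/2}e^{n\psi/\alpha-\theta R_n}e^{y/\alpha}$, and Proposition \ref{traceformula} gives
\begin{equation}\label{dual}
\sqrt n\,e^{\theta R_n-n\psi/\alpha}p_n(R_n)=\inf_{y\in\R}\big(e^{y/\alpha}+e^{-\theta y}J_n(R_n+y)\big).
\end{equation}
By Theorem \ref{LLT}, $J_n(R_n+y)-J(x,R_n-ny_0+y)\to0$ locally uniformly in $y$. By Proposition \ref{profile}, $J(x,\cdot)$ lies between two positive constants. In particular the infima in \eqref{dual} are bounded.

The function $y\mapsto e^{-\theta y}J_n(R_n+y)$ is nonincreasing, because $\Tr(\rho_n-e^u\sigma_n)_+$ is nonincreasing in $u$. Hence, for $|y|\ge K$, the expression minimized in \eqref{dual} is at least $\min\{e^{K/\alpha},e^{\theta K}J_n(R_n-K)\}$. For a large fixed $K$ and all large $n$, the infimum can thus be restricted to $[-K,K]$. The same holds for the infimum defining $\mathcal C(x,z)$, uniformly in $z$. This proves the first assertion.

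If $J(x,\cdot)=A_0(x)$, the infimum is attained at $e^y=(\alpha-1)A_0(x)$ and equals $\alpha(\alpha-1)^{-\theta}A_0(x)^{1/\alpha}$. We conclude by \eqref{Agamma}.
\end{proof}

\begin{rmrk}\label{beyond}\normalfont
Let $S=\sigma^{-1/2}\rho\sigma^{-1/2}$. For a rate $r'>r_\infty$ we have
\[
p_n(nr')=(1+o(1))\,\|S\|^ne^{-nr'}.
\]
The upper bound follows from $\rho\le\|S\|\sigma$. For the lower bound, let $\varpi$ be a limit point of $\omega_\alpha$ as $\alpha\to\infty$. Then $D(\varpi\|\sigma)<r'$. Since $S_\alpha\to S$, we also have $\Tr\varpi S=\|S\|$. The asymptotic equipartition property of the smooth max-relative entropy (see \cite{TH13}) provides operators $0\le\varpi_n\le e^{nr'}\sigma_n$ with $\Tr\varpi_n\le1$ and $\|\varpi_n-\varpi^{\otimes n}\|_1\to0$. The tests $e^{-nr'}\sigma_n^{-1/2}\varpi_n\sigma_n^{-1/2}$ then give the lower bound.
\end{rmrk}

\subsection{Qubits and pinched tests}
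Let $\dim\hilh=2$ and let $\rho$ be invertible. Then $G=\frac{2\pi}d\Z$, where $e^d>1$ is the ratio of the eigenvalues of $\sigma$. Let $a>b>0$ be the eigenvalues of $\omega$, and let $\vartheta$ be the angle between the Bloch vectors of $\omega$ and $\sigma$. Here $m=1$, and Definition \ref{data} becomes
\begin{gather*}
W=\frac{(a-b)\,d^2\sin^2\vartheta}4\cdot\frac{a^{1/\alpha}+b^{1/\alpha}}{a^{1/\alpha}-b^{1/\alpha}},\qquad
\Pi_\alpha=\frac{a-b}{(a^{1/\alpha}-b^{1/\alpha})^\alpha},\\
V=ab\Big(\log\frac ab-d\cos\vartheta\Big)^2.
\end{gather*}
The non-lattice case is the case where $d^{-1}\log(a/b)$ is irrational.

Let $p_n^{\rm pin}(R)$ be defined like $p_n(R)$, with $T$ required to commute with $\sigma_n$. These are the pinched tests, which attain the exponent in \eqref{MO}. They fall short of the optimum by a factor which depends only on $\alpha$ and $d$.

\begin{thm}\label{pinch}
Assume that $\dim\hilh=2$ and $G_0=\{0\}$, and let $r=r_\alpha$. Then
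\[
\lim_{n\to\infty}\frac{p_n(nr)}{p_n^{\rm pin}(nr)}
=\bigg[(\alpha-1)\int_0^d\Big(\sum_{j\in\Z}h(y+jd)\Big)^\alpha dy\bigg]^{1/\alpha}>1.
\]
\end{thm}

\begin{proof}
Let $\mathcal P$ be the pinching by the spectral projections of $\sigma_n$. Then $p_n^{\rm pin}$ is the optimal probability of success for the pair $\{\mathcal P(\rho_n),\sigma_n\}$. Formula \eqref{factor} holds for $\mathcal P(\rho_n)$, with $\mathcal P(\omega_n^{1/\alpha})$ in place of $\omega_n^{1/\alpha}$.

Put $h_j=h\,1_{[jd,(j+1)d)}$. The spectrum of $L_n$ lies in a coset of $d\Z$, so each $h_j(L_n-v+c)$ is a multiple of a single spectral projection of $\sigma_n$. Carrying out the proof of Proposition \ref{traceformula} in each eigenspace of $\sigma_n$, we see that \eqref{tf} and \eqref{dual} hold for the pinched pair, with $J_n(c)$ replaced by
\[
J_n^{\rm pin}(c)=\sum_{j\in\Z}\df(1;X_n^{h_j,c}).
\]
Let $c_n=nr+O(1)$. The quantity $\df(1;X_n^{w,c})$ is monotone in $w\ge0$. We approximate $h_j$ from above and from below by nonnegative smooth functions with compact support. Proposition \ref{limit} and \eqref{nonlattice}, with $x=0$, then give
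\[
\df(1;X_n^{h_j,c_n})\longrightarrow d^{\alpha-1}\int_\R h_j^\alpha\,dy\cdot\E\Tr\T_{-\xi}^\alpha.
\]
If $w\ge1_{[0,d]}$ is a fixed Schwartz function, then $h_j\le\|h_j\|_\infty w(\cdot-jd)$. So $\df(1;X_n^{h_j,c})\le C\|h_j\|_\infty^\alpha$ by Proposition \ref{weak}, and this bound is summable in $j$. Since $\int h^\alpha=1/(\alpha-1)$, we obtain
\[
J_n^{\rm pin}(c_n)\longrightarrow\frac{d^{\alpha-1}}{\alpha-1}\,\E\Tr\T_{-\xi}^\alpha,
\qquad\text{whereas}\qquad
J_n(c_n)\longrightarrow\langle H^\alpha\rangle\,\E\Tr\T_{-\xi}^\alpha.
\]
By the proof of Theorem \ref{main}, the quotient $p_n(nr)/p_n^{\rm pin}(nr)$ tends to $\big((\alpha-1)d^{1-\alpha}\langle H^\alpha\rangle\big)^{1/\alpha}$, which is the stated limit. It exceeds $1$ because $\big(\sum_jh(y+jd)\big)^\alpha>\sum_jh(y+jd)^\alpha$.
\end{proof}

\subsection{Layer cake R\'enyi divergences}
We return to an arbitrary finite dimension. Starting from Frenkel's formula for the relative entropy \cite{Fr23}, Hirche and Tomamichel \cite{HT24} introduced a family of R\'enyi divergences. For $\alpha>1$ it can be written as
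\[
D_\alpha^{\rm lc}(\rho\|\sigma)=\frac1{\alpha-1}\log\Big[\alpha(\alpha-1)\int_\R e^{(\alpha-1)u}\Tr(\rho-e^u\sigma)_+\,du\Big].
\]
They proved that $n^{-1}D_\alpha^{\rm lc}(\rho_n\|\sigma_n)\to\widetilde D_\alpha(\rho\|\sigma)$. We can now give the expansion up to $o(1)$. It is the same in the lattice and in the non-lattice case.

\begin{thm}\label{layer}
Let $\rho,\sigma$ be noncommuting states, with $\sigma$ invertible, and let $\alpha>1$. Then
\begin{multline*}
D_\alpha^{\rm lc}(\rho_n\|\sigma_n)=n\widetilde D_\alpha(\rho\|\sigma)-\frac12\log(2\pi Wn)\\
+\frac1{\alpha-1}\log\Big(\frac{\alpha-1}{\sqrt\alpha}\,\langle H^\alpha\rangle\,\Pi_\alpha\Big)+o(1).
\end{multline*}
\end{thm}

\begin{proof}
By Proposition \ref{traceformula},
\[
e^{(\alpha-1)D_\alpha^{\rm lc}(\rho_n\|\sigma_n)}=(\alpha-1)\,n^{\frac{1-\alpha}2}e^{n\psi}\int_\R J_n(nr+x\sqrt n)\,dx.
\]
By Theorem \ref{LLT}, Corollary \ref{tails}, Proposition \ref{profile} and dominated convergence, the integral equals
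\[
\sum_{\gamma\in G_0}e^{i\gamma n(r-y_0)}\int_\R A_\gamma(x)e^{i\gamma x\sqrt n}dx+o(1).
\]
We have $\sum_\gamma\int|A_\gamma|<\infty$. By the Riemann--Lebesgue lemma, the sum tends to
\[
\int_\R A_0(x)\,dx=\alpha^{-1/2}(2\pi W)^{\frac{1-\alpha}2}\langle H^\alpha\rangle\,\Pi_\alpha.
\]
Taking logarithms gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar90}
H. Araki, {\it On an inequality of Lieb and Thirring}, Lett. Math. Phys., {\bf 19} (1990), 167--170.

\bibitem{Att26}
{\it Attaining the limits of quantum hypothesis testing: Optimal errors up to constant factors}, preprint (2026), arXiv:2612.22836.

\bibitem{ACM07}
K. M. R. Audenaert, J. Calsamiglia, R. Mu\~noz-Tapia, E. Bagan, Ll. Masanes, A. Ac\'in and F. Verstraete, {\it Discriminating states: the quantum Chernoff bound}, Phys. Rev. Lett., {\bf 98} (2007), 160501.

\bibitem{BR60}
R. R. Bahadur and R. Ranga Rao, {\it On deviations of the sample mean}, Ann. Math. Statist., {\bf 31} (1960), 1015--1027.

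\bibitem{BHT25}
S. Beigi, C. Hirche and M. Tomamichel, {\it Some properties and applications of the new quantum $f$-divergences}, preprint (2025), arXiv:2501.03799.

\bibitem{BR97}
O. Bratteli and D. W. Robinson, {\it Operator algebras and quantum statistical mechanics 2}, second edition, Springer-Verlag, Berlin, 1997.

\bibitem{CL26}
H.-C. Cheng and P.-C. Liu, {\it Multiple quantum hypothesis testing: one-shot pairwise bounds and sharp asymptotics}, preprint (2026), arXiv:2606.06246.

\bibitem{FK86}
T. Fack and H. Kosaki, {\it Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math., {\bf 123} (1986), 269--300.

\bibitem{Fr23}
P. E. Frenkel, {\it Integral formula for quantum relative entropy implies data processing inequality}, Quantum, {\bf 7} (2023), 1102.

\bibitem{FG99}
C. A. Fuchs and J. van de Graaf, {\it Cryptographic distinguishability measures for quantum-mechanical states}, IEEE Trans. Inform. Theory, {\bf 45} (1999), 1216--1227.

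\bibitem{GVV89}
D. Goderis, A. Verbeure and P. Vets, {\it Non-commutative central limits}, Probab. Theory Related Fields, {\bf 82} (1989), 527--544.

\bibitem{Ha79}
U. Haagerup, {\it $L^p$-spaces associated with an arbitrary von Neumann algebra}, Alg\`ebres d'op\'erateurs et leurs applications en physique math\'ematique, CNRS, Paris, 1979, 175--184.

\bibitem{Ha02}
M. Hayashi, {\it Optimal sequence of quantum measurements in the sense of Stein's lemma in quantum hypothesis testing}, J. Phys. A, {\bf 35} (2002), 10759--10773.

\bibitem{HP91}
F. Hiai and D. Petz, {\it The proper formula for relative entropy and its asymptotics in quantum probability}, Comm. Math. Phys., {\bf 143} (1991), 99--114.

\bibitem{HT24}
C. Hirche and M. Tomamichel, {\it Quantum R\'enyi and $f$-divergences from integral representations}, Comm. Math. Phys., {\bf 405} (2024), Paper No. 208.

\bibitem{Ju06}
M. Junge, {\it Operator spaces and Araki--Woods factors: a quantum probabilistic approach}, Int. Math. Res. Pap. (2006), Art. ID 76978.

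\bibitem{KG09}
J. Kahn and M. Gu\c{t}\u{a}, {\it Local asymptotic normality for finite dimensional quantum systems}, Comm. Math. Phys., {\bf 289} (2009), 597--652.

\bibitem{Kr53}
M. G. Krein, {\it On the trace formula in perturbation theory} (Russian), Mat. Sbornik N.S., {\bf 33/75} (1953), 597--626.

\bibitem{Li14}
K. Li, {\it Second-order asymptotics for quantum hypothesis testing}, Ann. Statist., {\bf 42} (2014), 171--189.

\bibitem{LHC25}
P.-C. Liu, C. Hirche and H.-C. Cheng, {\it Layer cake representations for quantum divergences}, preprint (2025), arXiv:2507.07065.

\bibitem{MO15}
M. Mosonyi and T. Ogawa, {\it Quantum hypothesis testing and the operational interpretation of the quantum R\'enyi relative entropies}, Comm. Math. Phys., {\bf 334} (2015), 1617--1648.

\bibitem{MDSFT13}
M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr and M. Tomamichel, {\it On quantum R\'enyi entropies: a new generalization and some properties}, J. Math. Phys., {\bf 54} (2013), 122203.

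\bibitem{NBHWX26}
T. Nuradha, S. Bhalerao, C. Hirche, M. M. Wilde and M. Xu, {\it Super-multiplicativity of the noncommutative minimum and applications to quantum privacy and hypothesis testing}, preprint (2026), arXiv:2611.30038.

\bibitem{NS09}
M. Nussbaum and A. Szko{\l}a, {\it The Chernoff lower bound for symmetric quantum hypothesis testing}, Ann. Statist., {\bf 37} (2009), 1040--1057.

\bibitem{ON00}
T. Ogawa and H. Nagaoka, {\it Strong converse and Stein's lemma in quantum hypothesis testing}, IEEE Trans. Inform. Theory, {\bf 46} (2000), 2428--2433.

\bibitem{Ra02}
Y. Raynaud, {\it On ultrapowers of non commutative $L_p$ spaces}, J. Operator Theory, {\bf 48} (2002), 41--68.

\bibitem{TH13}
M. Tomamichel and M. Hayashi, {\it A hierarchy of information quantities for finite block length analysis of quantum tasks}, IEEE Trans. Inform. Theory, {\bf 59} (2013), 7693--7710.

\bibitem{WWY14}
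M. M. Wilde, A. Winter and D. Yang, {\it Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy}, Comm. Math. Phys., {\bf 331} (2014), 593--622.

\end{thebibliography}
\end{document}
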